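# The Optimal Differentially Private Kalman Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Ny and Pappas asked how to estimate the state of a linear Gaussian system in real time, with minimum mean squared error, subject to differential privacy. Existing designs optimize within a chosen architecture. We solve the steady-state problem over all causal mechanisms. We prove that every mechanism is dominated, in error and simultaneously in every $f$-divergence privacy guarantee, by a randomly chosen time-invariant linear filter with stationary Gaussian noise. From this we obtain the exact optimal error as the value of an explicit convex program. The formula holds for all parameters under Gaussian, concentrated and Rényi privacy. Under $(\varepsilon,\delta)$-privacy it holds under a sharp condition, which all small $\delta$ satisfy. The system may be unstable and the participants may be coupled. Consequences include a separation principle for private LQG control and the exact optimum for Le Ny and Pappas's traffic example.

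## 1. Introduction

In the problem of Le Ny and Pappas [1, 2], $n$ participants send measurements of a linear Gaussian system to an aggregator, who publishes a running estimate. The whole published signal must be differentially private (DP) against any change of bounded energy in one participant's signal. What is the smallest possible steady-state error, and which mechanism attains it?

**Previous results.** The paper [1] adds white noise at the input or output of a filter, and redesigns the filter by mixed $\mathcal H_2/\mathcal H_\infty$ optimization. Degue and Le Ny [3] combine the signals by a static matrix, add noise, and apply a Kalman filter. They find the best such matrix by semidefinite programming. The error bounds in [4] and the private LQG controller in [5] concern input noise. To my knowledge, no design for this problem has been proved optimal among all mechanisms.

The closest optimality results concern other problems.

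- For releasing a single high-dimensional vector, Dong, Su and Zhang [6] prove a central limit theorem and a sharp trade-off for a class of additive noises. Wei, Bienstock and Polychroniadou [7] prove that Gaussian noise is asymptotically optimal among all *additive* noises when $\delta$ is small. Neither covers data-dependent or biased mechanisms, and bias is essential in filtering.
- Lower bounds for linear queries [8] and the recent tight bounds for continual counting [9, 10] use a different adjacency relation and hold up to constant factors.

**What is new.** Theorem 1 reduces all causal mechanisms, including nonlinear and time-varying ones, to mixtures of linear Gaussian filters with no loss. Theorem 2 gives the exact optimal error and a filter attaining it. The cost of privacy can be smaller by a factor of order $n$ than with the designs of [1, 3].

The main tool is an attack that spreads a perturbation over a long horizon using a random code, and then correlates the output with the code. In the limit, the attacker sees exactly a mixture of linear Gaussian mechanisms. Correlation attacks come from fingerprinting lower bounds [11, 12], and the use of random directions appears in [6].

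## 2. Model and results

### 2.1 The problem

For $t\ge0$ let
$$x_{t+1}=Ax_t+w_t,\qquad y_t=Cx_t+\xi_t\in\mathbb R^p,\qquad z_t=Lx_t\in\mathbb R^k .$$
The vectors $x_0$, $w_t\sim\mathcal N(0,\Sigma_w)$ and $\xi_t\sim\mathcal N(0,\Sigma_\xi)$ are independent centered Gaussians. (A known mean can be subtracted.) As in [1], $\Sigma_\xi\succ0$, $(A,C)$ is detectable, and $(A,\Sigma_w^{1/2})$ is stabilizable.

A *mechanism* $M$ is any sequence of measurable maps $\hat z_t=M_t(y_0,\dots,y_t,\zeta)$, where $\zeta$ is an independent random seed. Its error is
$$J(M)=\liminf_{T\to\infty}\frac1T\sum_{t<T}\mathbb E|z_t-\hat z_t|^2 .$$

Fix nonzero matrices $E_1,\dots,E_n$ with $p$ rows. Signals $y,y'$ are *adjacent* if $y'_t=y_t+E_iv_t$ for some $i$ and some $v$ with $\sum_t|v_t|^2\le1$. In [1], $E_i$ is the matrix $\rho_iC_iT_i$ placed in block $i$, with the measurement noise held fixed. In [3] it is $\rho_iI$ placed in block $i$. We call the participants *independent* if $A,C,\Sigma_w,\Sigma_\xi$ are block diagonal and $E_i$ maps into block $i$.

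For convex $f$ with $f(1)=0$, let $D_f$ be the $f$-divergence. Call $M$ *$(f,\beta)$-private* if $D_f(M(y')\|M(y))\le\beta$ for all adjacent $y,y'$. Standard $(\varepsilon,\delta)$-DP, as defined in [2], is the case $f(t)=(t-e^\varepsilon)_+$, $\beta=\delta$.

Put $h_f(S)=D_f(\mathcal N(\sqrt S,1)\|\mathcal N(0,1))$, a nondecreasing function. For $f(t)=(t-e^\varepsilon)_+$ with $\varepsilon>0$ we write $h$. By [13],
$$h(S)=\Phi\Big(\tfrac{\sqrt S}2-\tfrac{\varepsilon}{\sqrt S}\Big)-e^\varepsilon\Phi\Big(-\tfrac{\sqrt S}2-\tfrac{\varepsilon}{\sqrt S}\Big),\qquad h'(S)=\frac{\Phi'(\varepsilon/\sqrt S-\sqrt S/2)}{2\sqrt S},$$
where $\Phi$ is the normal distribution function. Since $(\log h')'=(4\varepsilon^2-4S-S^2)/(8S^2)$, the function $h$ is convex up to $s_c=2\sqrt{1+\varepsilon^2}-2$ and concave afterwards. Let $\delta_c=h(s_c)$.

### 2.2 Linear Gaussian filters

We identify a real matrix sequence $(G_j)$ with $G(\omega)=\sum_jG_je^{-\mathrm ij\omega}$. Integrals are over $d\omega/2\pi$ unless another measure is shown. Write $\langle G,G'\rangle=\int\operatorname{tr}G^*G'$ and $\|G\|^2=\langle G,G\rangle$. The space $\mathcal H_2$ consists of the causal $G$ with $\|G\|<\infty$. All functions of $\omega$ satisfy $G(-\omega)=\overline{G(\omega)}$.

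The ordinary steady-state Kalman filter has error $J_0$. It defines two stable causal filters: $F$ maps $y$ to the estimate of $z$, and $W$ maps $y$ to the normalized innovations.

A *linear Gaussian filter* is a pair $\theta=(R,N)$, where $R\in\mathcal H_2$ is $k\times p$ and $N$ is the spectral measure of a centered stationary Gaussian process $\nu$, independent of the data. It publishes
$$\hat z=Hy+\nu,\qquad H=F+RW .$$
Its cost is $c(\theta)=\|R\|^2+\int\operatorname{tr}dN$. A *randomized* linear Gaussian filter draws $\theta$ once, independently of the data. We write $H_i=HE_i$, $F_i=FE_i$ and $W_i=WE_i$. The subscript $i$ always denotes a participant.

**Theorem 1.** *For every mechanism $M$ with $J(M)<\infty$ there is a randomized linear Gaussian filter $M'$ such that $J(M')\le J(M)$ and $M'$ is $(f,\beta)$-private for every $(f,\beta)$ for which $M$ is.*

### 2.3 The optimal error

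For $s>0$ define the convex program
$$V(s)=\min\Big\{\|R\|^2+\int\operatorname{tr}N(\omega)\ :\ R\in\mathcal H_2,\ \ N(\omega)\succeq \tfrac1sH_i(\omega)H_i(\omega)^*\ \text{ a.e., for all }i\Big\}.\tag{1}$$
Here $N(\omega)$ is a spectral density. For scalar $z$ this reads
$$V(s)=\min_{R\in\mathcal H_2}\ \|R\|^2+\frac1s\int\max_i|H_i(\omega)|^2 .$$
Input perturbation replaces $\max_i$ by $\sum_i$. Output perturbation with white noise replaces $\int$ by $\sup_\omega$.

Finally, let
$$\gamma=\big\|[W_1\ \cdots\ W_n]\big\|_{\mathcal H_\infty},\qquad \psi_\gamma(S)=\frac{(S-s)(\gamma^2+s)}{\gamma^2+S}=S-s-\frac{(S-s)^2}{\gamma^2+S},$$
with $\psi_\gamma(\infty)=\gamma^2+s$. The function $\psi_\gamma(S)$ is nondecreasing in both $S$ and $\gamma$. For independent participants $\gamma=\max_i\|W_i\|_{\mathcal H_\infty}$, so $\gamma$ does not grow with $n$.

**Theorem 2.** *The minimum in (1) is attained. A minimizer has error $J_0+V(s)$ and is $(f,h_f(s))$-private for every $f$.*

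**(a)** *The least error of any mechanism is exactly $J_0+V(s)$ under each of $\sqrt s$-Gaussian DP [14], $(s/2)$-zero-concentrated DP [15], and $(\alpha,\alpha s/2)$-Rényi DP [16] with $\alpha>1$.*

*Now let $\varepsilon>0$ and $0<\delta<1$, and define $s$ by $h(s)=\delta$.*

**(b)** *The least error of any $(\varepsilon,\delta)$-DP mechanism is exactly $J_0+V(s)$ if*
$$h(S)\ge\delta+h'(s)\,\psi_\gamma(S)\quad\text{for all }S\ge0.\tag{$\star$}$$
*This holds whenever $\delta+h'(s)(\gamma^2+s)\le\delta_c$, and hence for all $\delta$ below some $\delta_0(\varepsilon,\gamma)>0$.*

**(c)** *Condition $(\star)$ is sharp. If it fails for $(\varepsilon,\delta,\gamma)$, then some scalar model with this $\gamma$ has an $(\varepsilon,\delta)$-DP mechanism with error below $J_0+V(s)$.*

**(d)** *For independent participants, whether or not $(\star)$ holds, every $(\varepsilon,\delta)$-DP mechanism has $J(M)\ge J_0+(1-\delta/\delta_c)V(s)$.*

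## 3. Preliminaries

**Divergences.** We use three standard properties of $D_f$ on Polish spaces [17].

- It does not increase under post-processing.
- If two joint laws have the same first marginal, their divergence is the expected conditional divergence.
- It is jointly lower semicontinuous under weak convergence.

**Gaussian shifts.** Let $Y$ be a centered Gaussian sequence and $m$ a fixed sequence. Let $S\in[0,\infty]$ be the least constant such that $\ell(m)^2\le S\operatorname{Var}\ell(Y)$ for all linear functionals $\ell$ of finitely many coordinates. By the Cameron–Martin theorem, $D_f(Y+m\|Y)=h_f(S)$. Here $h_f(\infty)$ is the divergence of mutually singular laws.

Given $\theta$, $i$, and a square-summable filter $B$ with $q$ columns, let $S_\theta(i,B)$ be the least $S$ such that
$$\Big(\int\operatorname{tr}XH_iB\Big)^2\le S\int\operatorname{tr}(X\,dN\,X^*)\tag{2}$$
for all $q\times k$ trigonometric polynomials $X$. Let $\nu^{(q)}$ have as columns $q$ independent two-sided copies of $\nu$. Then, for fixed $\theta$,
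$$D_f\big(\nu^{(q)}+H_iB\,\big\|\,\nu^{(q)}\big)=h_f(S_\theta(i,B)).\tag{3}$$
For finite $S$, inequality (2) extends to bounded Borel $X$. Indeed, such an $X$ is the limit of uniformly bounded trigonometric polynomials almost everywhere for $d\omega+\operatorname{tr}dN$, and dominated convergence applies.

**Kalman filtering.** Let $\bar z_t=\mathbb E[z_t\mid y_0,\dots,y_t]$. Let $e_t$ be the exact normalized innovations, which are i.i.d. $\mathcal N(0,I_p)$. On the horizon $0\le t<T$ we have $\bar z=\mathbf Fy$ and $e=\mathbf Wy$, where $\mathbf F,\mathbf W$ are block lower triangular and $\mathbf W$ is invertible. For every mechanism, orthogonality gives
$$J(M)=J_0+\liminf_T\frac1T\sum_{t<T}\mathbb E|\hat z_t-\bar z_t|^2.\tag{4}$$

Following the usual notion of asymptotic equivalence [18], say that matrices $\mathbf G=\mathbf G^{(T)}$ *have symbol* $G$ if their operator norms are bounded, $\sum_j|G_j|<\infty$, and
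$$\big\|\mathbf G-(G_{t-t'})_{0\le t,t'<T}\big\|_{\rm Frob}=o(\sqrt T).$$
A product has the product of the symbols as its symbol.

The Kalman gains converge, and the limiting closed-loop matrix is stable [19]. So the blocks of $\mathbf F$ and $\mathbf W$ converge along each diagonal, and decay exponentially away from the main diagonal, uniformly in time. Hence $\mathbf F$ and $\mathbf W$ have symbols $F$ and $W$.

**Lemma 3.** *A randomized linear Gaussian filter with $\mathbb Ec(\theta)<\infty$ has error $J_0+\mathbb Ec(\theta)$. The defining $\liminf$ is a limit, and $\sup_t\mathbb E|z_t-\hat z_t|^2<\infty$.*

*Proof.* Suppose first that $x_0$ has the steady-state prediction covariance. Then $Fy=\bar z$ and $Wy=e$, and
$$z_t-\hat z_t=(z_t-\bar z_t)-\sum_{j\le t}R_je_{t-j}-\nu_t$$
is a sum of three orthogonal terms. This proves the claim in that case.

Now change $x_0$ while keeping the noises fixed. This changes $z-Fy$ and $Wy$ by exponentially decaying sequences, linear in the change of $x_0$. So, given $\theta$, the error changes by a sequence of expected total energy $O(1+\|R\|^2)$. ∎

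## 4. Proof of Theorem 1

**Proposition 4.** *If $J(M)<\infty$, there is a random $\theta$ with $J_0+\mathbb Ec(\theta)\le J(M)$ and the following property. Whenever $M$ is $(f,\beta)$-private,*
$$\mathbb E\,h_f(S_\theta(i,B))\le\beta\qquad\text{for all }i\text{ and all deterministic }B\text{ with }\|B\|\le1.\tag{5}$$

This implies Theorem 1. Lemma 3 gives the error bound. Adjacent inputs shift the output by $H_iv$, so (3) and (5) with $B=v$ give privacy, even if $\theta$ is published.

In the proof we repeatedly use one fact. If $g$ is a standard Gaussian vector of dimension $O(T)$ and $\mathbf M$ has bounded operator norm, then $(g^\top\mathbf Mg-\operatorname{tr}\mathbf M)/T\to0$ in probability.

### Step 1. Constructing $\theta$

Run $M$ on $y$ drawn from the model. Put $r_t=\hat z_t-\bar z_t$. Let $u_t=(e_t,r_t)$ for $0\le t<T$, and $u_t=0$ for all other $t\in\mathbb Z$. Define
$$\widehat\Gamma_j(u)=\frac1T\sum_tu_{t+j}u_t^\top,\qquad j\in\mathbb Z .$$
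This sequence lies in the set $\mathcal C$ of stationary covariance sequences, which is closed in the product topology. Every $\Gamma\in\mathcal C$ satisfies $|\Gamma_j|\le\operatorname{tr}\Gamma_0$.

Restrict $T$ to a subsequence attaining the $\liminf$ in (4). Then $\mathbb E\operatorname{tr}\widehat\Gamma_0$ is bounded, so the laws of $\widehat\Gamma$ are tight. Pass to a further subsequence along which $\widehat\Gamma$ converges in law to a random $\Gamma\in\mathcal C$. All limits below are along this subsequence, which does not depend on $f$, $i$ or $B$.

The blocks of $\Gamma$ have three properties.

1. $\mathbb E\operatorname{tr}\Gamma^{rr}_0\le J(M)-J_0$, by (4) and Fatou's lemma.
2. $\Gamma_j^{ee}=\mathbf 1_{j=0}I$ almost surely, by the law of large numbers.
3. $\Gamma_j^{re}=0$ almost surely for $j<0$. By causality, $r_{t+j}$ is a function of $\zeta$ and $e_0,\dots,e_{t-1}$. So the terms $r_{t+j}e_t^\top$ are martingale differences, and $\mathbb E|\widehat\Gamma^{re}_j|^2=O(1/T)$.

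Given $\Gamma$, let $(\tilde e,\tilde r)$ be a stationary Gaussian process with covariance $\Gamma$, and set $R_j=\Gamma^{re}_j$. Since $\tilde e$ is white, Bessel's inequality and property 3 give $R\in\mathcal H_2$. The process $\nu=\tilde r-R\tilde e$ is stationary and independent of $\tilde e$. Let $N$ be its spectral measure, and set $\theta=(R,N)$. Then $c(\theta)=\operatorname{tr}\Gamma_0^{rr}$, so property 1 gives $J_0+\mathbb Ec(\theta)\le J(M)$.

### Step 2. The attack

Fix $i$ and a trigonometric polynomial $B$ with $q$ columns and $\|B\|<1$. Let $\mathbf B=(B_{t-t'})_{0\le t,t'<T}$. Draw $y$ from the model. Independently draw i.i.d. vectors $g_t\sim\mathcal N(0,I_q)$, $t\in\mathbb Z$. Bold matrices act on the coordinates $0\le t<T$, and their outputs are extended by zero. Put
$$v=T^{-1/2}\mathbf Bg .$$
Then $|v|^2\to\|B\|^2<1$ in probability.

In experiment 0 let $\hat z=M(y)$. In experiment 1 let $\hat z=M(y+E_iv)$. In both, the attacker knows $(y,g)$, forms $u=(\mathbf Wy,\ \hat z-\mathbf Fy)$, and outputs $\widehat\Gamma(u)$ together with
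$$\widehat Z_j(u,g)=T^{-1/2}\sum_tu_{t+j}g_t^\top,\qquad j\in\mathbb Z.$$
Let $P_0^T$ and $P_1^T$ be the two laws of this output.

Replacing $v$ by $0$ when $|v|>1$ changes $P_1^T$ by $o(1)$ in total variation. After this replacement, conditioning on $(y,g)$ and post-processing show that the divergence is at most $\beta$. So if $P_0^T\Rightarrow P_0$ and $P_1^T\Rightarrow P_1$, lower semicontinuity gives
$$D_f(P_1\|P_0)\le\beta.\tag{6}$$

### Step 3. The limit of experiment 0

Here $u$ is independent of $g$. Given $u$, the $q$ columns of $\widehat Z$ are independent centered stationary Gaussian sequences, with covariance exactly $\widehat\Gamma(u)$. A Gaussian law depends continuously on its covariance. So $P_0^T$ converges to the law $P_0$ of $(\Gamma,Z)$, where, given $\Gamma$, the columns of $Z=(Z^e,Z^r)$ are independent copies of $(\tilde e,\tilde r)$.

### Step 4. The limit of experiment 1

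We show that $P_1^T$ converges to the law $P_1$ of
$$\big(\Gamma,\ (Z^e,\ Z^r+H_iB)\big).\tag{7}$$

Let $y'=y+E_iv$, $e'=\mathbf Wy'$ and $u'=(e',\ M(y')-\mathbf Fy')$. Define
$$\mathbf G=\mathbf WE_i\mathbf B,\qquad \mathbf K=\begin{pmatrix}-\mathbf G\\ \mathbf FE_i\mathbf B\end{pmatrix},\qquad\text{with symbols}\quad G=W_iB,\quad K=\begin{pmatrix}-G\\F_iB\end{pmatrix}.$$
Then $e'=e+T^{-1/2}\mathbf Gg$ and $u=u'+T^{-1/2}\mathbf Kg$. Since $y'=\mathbf W^{-1}e'$, the attacker's output is a function of $(e',g,\zeta)$.

*A change of law.* Replace the law of $(e',g)$ by the following one: $e'$ is standard Gaussian, and
$$g=g^\circ+T^{-1/2}\mathbf G^\top e',$$
where $g^\circ$ is an independent standard Gaussian sequence. On the coordinates $0\le t<T$, the old and new densities are the same constant times
$$\exp\big(-\tfrac12|g|^2-\tfrac12|e'-T^{-1/2}\mathbf Gg|^2\big)\quad\text{and}\quad\exp\big(-\tfrac12|e'|^2-\tfrac12|g-T^{-1/2}\mathbf G^\top e'|^2\big),$$
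respectively. Their ratio $\Lambda$ satisfies
$$\log\Lambda=\frac{|\mathbf G^\top e'|^2-|\mathbf Gg|^2}{2T}.$$
Under the new law $|g-g^\circ|=O_P(1)$. So both $|\mathbf G^\top e'|^2/T$ and $|\mathbf Gg|^2/T$ tend to $\|G\|^2$, and $\Lambda\to1$ in probability. The total variation distance $\mathbb E(1-\Lambda)_+$ therefore tends to zero, and we may work under the new law.

Under the new law, $(u',g^\circ)$ has exactly the distribution that $(u,g)$ has in experiment 0. This is why no regularity of $M$ is needed.

*The covariances.* We have $|u-u'|=O_P(1)$ and $|u'|=O_P(\sqrt T)$. Hence $\widehat\Gamma_j(u)-\widehat\Gamma_j(u')\to0$ in probability for each $j$.

*The correlations.* Expand
$$\widehat Z_j(u,g)=\widehat Z_j(u',g^\circ)+\frac1T\sum_tu'_{t+j}(\mathbf G^\top e')_t^\top+\frac1T\sum_t(\mathbf Kg)_{t+j}\,g_t^\top .$$
In the last term, replacing $g$ by $g^\circ$ costs $o_P(1)$. So this term tends to $K_j$ in probability.

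In the middle term, $\mathbf G^\top e'$ differs from the sequence $(\sum_lG_l^\top e'_{t+l})_{t\in\mathbb Z}$ by $o_P(\sqrt T)$ in $\ell_2$. By Cauchy–Schwarz, the middle term equals
$$\sum_l\widehat\Gamma^{\,ue}_{j-l}(u')\,G_l+o_P(1),$$
where the superscript $ue$ selects the columns belonging to $e$. This sum is a continuous function on $\mathcal C$, because $\sum_l|G_l|<\infty$ and $|\Gamma_j|\le\operatorname{tr}\Gamma_0$. Its value at $\Gamma$ is the $j$th coefficient of $\binom{G}{RG}$.

By Step 3 and the continuous mapping theorem, the output converges in law to $(\Gamma,Z)$ with $Z$ shifted by
$$\begin{pmatrix}G\\RG\end{pmatrix}+\begin{pmatrix}-G\\F_iB\end{pmatrix}=\begin{pmatrix}0\\H_iB\end{pmatrix}.$$
This is (7).

### Step 5. Conclusion

Apply the map $(\Gamma,Z)\mapsto(\theta,\ Z^r-RZ^e)$ to both limit laws. The series defining $RZ^e$ converge almost surely, because $Z^e$ is white given $\Gamma$. From (6) and (7),
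$$D_f\big((\theta,\nu^{(q)}+H_iB)\,\big\|\,(\theta,\nu^{(q)})\big)\le\beta .$$
Any $B$ with $\|B\|\le1$ is an $L^2$ limit of trigonometric polynomials of norm less than one. Each coefficient of $H_iB$ is continuous in $B$, since $H_i\in\mathcal H_2$. Lower semicontinuity therefore extends the inequality to all such $B$. Conditioning on $\theta$ and using (3) gives (5). ∎

## 5. Proof of Theorem 2

### 5.1 A saddle point, and achievability

For positive semidefinite $Y_1,\dots,Y_n$, semidefinite duality gives
$$\min\{\operatorname{tr}N:N\succeq Y_i\ \forall i\}=\max\Big\{\sum_i\operatorname{tr}Q_iY_i:\ Q_i\succeq0,\ \sum_iQ_i=I\Big\}.$$
This pair of programs is familiar from quantum detection [20]. Both are strictly feasible. Their least-norm optimizers are measurable in the data and commute with complex conjugation. Applying the identity at each frequency gives
$$V(s)=\inf_{R\in\mathcal H_2}\max_Q\mathcal L(R,Q),\qquad \mathcal L(R,Q)=\|R\|^2+\frac1s\sum_i\langle Q_iH_i,H_i\rangle .$$
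Here $Q$ ranges over measurable families with $Q_i(\omega)\succeq0$ and $\sum_iQ_i(\omega)=I$.

This set of families is convex and weak-$*$ compact. The function $\mathcal L$ is affine and weak-$*$ continuous in $Q$. It is convex, continuous and coercive in $R$. By Sion's minimax theorem there is a saddle point $(R^\star,Q)$. In particular, (1) has a minimizer. We choose a Borel version of $Q$ that satisfies its constraints everywhere.

Let $\theta$ be feasible in (1) and $\|B\|\le1$. Then
$$\Big(\int\operatorname{tr}XH_iB\Big)^2\le\|XH_i\|^2\le s\int\operatorname{tr}XNX^* .$$
So $S_\theta(i,B)\le s$, and by (3) the filter is $(f,h_f(s))$-private. Lemma 3 gives its error.

### 5.2 An inequality for every linear Gaussian filter

Let $H^\star=F+R^\star W$ and $\lambda_i=\|Q_i^{1/2}H_i^\star\|^2/s$, so that $V(s)=\|R^\star\|^2+\sum_i\lambda_i$. When $\lambda_i>0$, define
$$B_i=\frac{(H_i^\star)^*Q_i^{1/2}}{\sqrt{s\lambda_i}},\qquad S_i=S_\theta(i,B_i).$$
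The filter $B_i$ has norm one and does not depend on $\theta$.

**Lemma 5.** *For every $\theta$,*
$$c(\theta)\ge V(s)-\sum_{i:\lambda_i>0}\frac{\lambda_i}s\,\psi_\gamma(S_i).\tag{8}$$
*For independent participants, write $R=[R^1\ \cdots\ R^n]$. Then (8) also holds with $\gamma$ replaced in the $i$th term by $\gamma_i$, where $\gamma_i^2=s\|R^{\star i}\|^2/\lambda_i$. Moreover $V(s)=\sum_{i:\lambda_i>0}\lambda_i(\gamma_i^2+s)/s$.*

*Proof.* Put $\Delta=R-R^\star$ and
$$a_i^2=\int\operatorname{tr}(Q_i\,dN),\qquad b_i=\frac{\|\Delta W_i\|}{\gamma},\qquad d_i=\frac1s\langle Q_iH_i^\star,\Delta W_i\rangle .$$
Then $\sum_ia_i^2=\int\operatorname{tr}dN$ and $\sum_ib_i^2\le\|\Delta\|^2$. Since $R^\star$ minimizes $\mathcal L(\cdot,Q)$, we have $\langle R^\star,\Delta\rangle=-\sum_id_i$. Therefore
$$c(\theta)\ge\|R^\star\|^2+\sum_i(a_i^2+b_i^2-2d_i).\tag{9}$$
If $\lambda_i=0$, then $d_i=0$ and the $i$th term is nonnegative.

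Suppose $\lambda_i>0$. Since $H_i=H_i^\star+\Delta W_i$,
$$\int\operatorname{tr}Q_i^{1/2}H_iB_i=\frac{s(\lambda_i+d_i)}{\sqrt{s\lambda_i}}.$$
Inequality (2) with $X=Q_i^{1/2}$ gives the first bound below, and Cauchy–Schwarz gives the second:
$$|\lambda_i+d_i|\le a_i\sqrt{\lambda_iS_i/s},\qquad |d_i|\le\gamma b_i\sqrt{\lambda_i/s}.\tag{10}$$
Hence, for any real $\kappa$,
$$2d_i=2\kappa(\lambda_i+d_i)+2(1-\kappa)d_i-2\kappa\lambda_i\le a_i^2+b_i^2+\frac{\lambda_i}s\big[\kappa^2S_i+(1-\kappa)^2\gamma^2-2\kappa s\big].$$
Choose $\kappa=(\gamma^2+s)/(\gamma^2+S_i)$. The bracket becomes
$$\gamma^2-\frac{(\gamma^2+s)^2}{\gamma^2+S_i}=\psi_\gamma(S_i)-s .$$
If $S_i=\infty$, take $\kappa=0$ and use only the second bound in (10). In both cases
$$a_i^2+b_i^2-2d_i\ge\lambda_i-\frac{\lambda_i}{s}\psi_\gamma(S_i).$$
Substituting in (9) proves (8).

For independent participants, $W$ is block diagonal, so $H_i$ depends only on $R^i$. Stationarity in each block gives $d_i=-\langle R^{\star i},\Delta^i\rangle$. Take $b_i=\|\Delta^i\|$ instead. Then (9) still holds, and (10) holds with $\gamma_i$ in place of $\gamma$. Also $\gamma_i^2+S_i>0$, since otherwise (10) would force $\lambda_i=0$. So the same argument applies. Finally, $\lambda_i=0$ implies $d_i=0$ for every $\Delta$, and hence $R^{\star i}=0$. This gives the formula for $V(s)$. ∎

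### 5.3 The lower bounds and sharpness

Let $M$ be private with $J(M)<\infty$, and take $\theta$ from Proposition 4. By (8), we have $J(M)\ge J_0+V(s)$ as soon as $\mathbb E\psi_\gamma(S_i)\le0$ for all $i$.

**(a)** Gaussian DP implies zero-concentrated DP, which implies Rényi DP, with the stated parameters. The minimizer of (1) satisfies all three. So it suffices to treat Rényi DP.

Take $f(t)=t^\alpha-1$. Then $h_f(S)=e^{\alpha(\alpha-1)S/2}-1$ is convex and increasing. By (5), $\mathbb Eh_f(S_i)\le h_f(s)$, so Jensen's inequality gives $\mathbb ES_i\le s$. Now use $\psi_\gamma(S)\le S-s$.

**(b)** By (5), $\mathbb Eh(S_i)\le\delta$. Condition $(\star)$ extends to $S=\infty$ by continuity. Taking expectations in it gives $\mathbb E\psi_\gamma(S_i)\le0$.

Suppose $\delta+h'(s)(\gamma^2+s)\le\delta_c$. Then $s<s_c$. For $S\le s_c$, condition $(\star)$ follows from convexity and $\psi_\gamma(S)\le S-s$. For $S\ge s_c$, it follows from $h(S)\ge\delta_c$ and $\psi_\gamma\le\gamma^2+s$. As $\delta\to0$, both $s$ and $h'(s)$ tend to zero, which gives $\delta_0$.

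**(c)** Take $n=1$, $A=0$, $C=1$, $L=2$, $\Sigma_w=\Sigma_\xi=\frac12$ and $E_1=\gamma$. Then $F=W=1$, and (1) gives
$$V(S)=\frac{\gamma^2}{\gamma^2+S}=V(s)-\frac{\gamma^2}{(\gamma^2+s)^2}\,\psi_\gamma(S).$$
Suppose $(\star)$ fails at $S$. By continuity we may assume $0<S<\infty$.

With small probability $\eta$, use the minimizer for $S$. Otherwise use the minimizer for $s'$, where $\eta h(S)+(1-\eta)h(s')=\delta$. This mixture is $(\varepsilon,\delta)$-DP. Since $\psi_\gamma(s)=0$ and $\psi_\gamma'(s)=1$,
$$\eta\psi_\gamma(S)+(1-\eta)\psi_\gamma(s')=\eta\Big[\psi_\gamma(S)-\frac{h(S)-\delta}{h'(s)}\Big]+o(\eta).$$
This is positive for small $\eta$, so the mixture has error below $J_0+V(s)$.

**(d)** We may assume $\delta<\delta_c$. Put $V_i=\lambda_i(\gamma_i^2+s)/s$. The second part of Lemma 5 says that $\sum_iV_i=V(s)$ and
$$c(\theta)\ge\sum_iV_i\,\frac{\gamma_i^2+s}{\gamma_i^2+S_i}.$$
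By Markov's inequality, the event $\mathcal G=\{S_i\le s_c\}$ has probability at least $1-\delta/\delta_c$. Outside $\mathcal G$ we have $h(S_i)>\delta$, so $\mathbb E[h(S_i)\mid\mathcal G]\le\delta$. Convexity of $h$ on $[0,s_c]$ gives $\mathbb E[S_i\mid\mathcal G]\le s$. By Jensen's inequality, the $i$th fraction has conditional mean at least one on $\mathcal G$. It is nonnegative elsewhere. Summing over $i$ proves (d). ∎

## 6. Consequences

### 6.1 Computing the filter

Let $n_x=\dim x_t$. Let $\chi$ be a common stable denominator of $F$ and $W$, so that $\chi$, $\chi F$ and $\chi W$ are polynomials in $e^{-\mathrm i\omega}$ of degree at most $n_x$. In (1), restrict $R$ to polynomials of degree less than $m$. Restrict $|\chi|^2N$ to trigonometric polynomials of degree at most $m+n_x$. The constraints become
$$\begin{pmatrix}|\chi|^2N&\chi H_i\\(\chi H_i)^*&sI\end{pmatrix}\succeq0\quad\text{for all }\omega .$$
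By the matrix Fejér–Riesz theorem this is a finite semidefinite program. Its solutions are finite-dimensional filters.

**Proposition 6.** *For a fixed model and fixed $s$, the value of this program is $V(s)+O(1/m)$.*

*Proof.* The value is at least $V(s)$. Let $(R^\star,N^\star)$ solve (1). Let $\sigma_m$ be the Fejér mean, which multiplies coefficient $j$ by $(1-|j|/m)_+$. Put $R=\sigma_mR^\star$ and $D=F+RW-\sigma_mH^\star$. The multiplier is $1/m$-Lipschitz, so
$$\|D\|\le\frac1m\sum_jj\,\big(|F_j|+\|R^\star\|\,|W_j|\big)=O(1/m).$$
The Fejér kernel is a probability density, so $s\,\sigma_mN^\star\succeq(\sigma_mH_i^\star)(\sigma_mH_i^\star)^*$. Therefore
$$N=\Big(1+\frac1m\Big)\sigma_mN^\star+\frac{1+m}{s}\sum_iDE_iE_i^\top D^*$$
is feasible together with $R$, and it has the required form. The cost is at most $V(s)+O(1/m)$. ∎

### 6.2 The gain over earlier designs is unbounded

Let the $y_{i,t}$ be i.i.d. $\mathcal N(0,a^2)$, let $E_i$ be the $i$th unit vector, and let
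$$\bar z_t=n^{-1/2}\sum_{i=1}^n\sum_{j=0}^{n-1}y_{i,\,t-(i-1)n-j}.$$
This is realized by independent participants with shift-register states. All the $F_i$ have the same modulus, with $\|F_i\|^2=1$ and $\|F_i\|_{\mathcal H_\infty}^2=n$. Taking $R=0$ gives $V(s)\le1/s$. We calibrate the earlier designs to the same $s$.

*Static aggregation* [3], which includes input perturbation, releases $Dy_t+\mathcal N(0,I)$, where each column of $D$ has squared norm at most $s$. The posterior covariance of $y_t$ is $(a^{-2}I+D^\top D)^{-1}$, whose diagonal entries are at least $1/(s+a^{-2})$. Different times are independent, and each lag in $\bar z_t$ involves only one participant. So the error in excess of $J_0$ is at least $n/(s+a^{-2})$.

*Output perturbation* [1], with any redesigned filter $H$, has excess error
$$a^2\|H-F\|^2+s^{-1}\max_i\|H_i\|^2_{\mathcal H_\infty}.$$
If this stays bounded as $a\to\infty$, then $H\to F$ in $L^2$. The supremum norm is lower semicontinuous in $L^2$, so the excess error is at least $n/s-o(1)$.

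Thus, as $a\to\infty$, both designs pay at least $n-o(1)$ times the cost $V(s)$.

### 6.3 Identical participants

Consider independent, identical participants, and mark single-participant quantities by $\circ$. Let $z=\sum_iL^\circ x_i$. The following mechanism was studied for scalar systems in [3].

**Corollary 7.** *Form $\sum_iy_{i,t}+s^{-1/2}E^\circ\eta_t$, where $\eta$ is standard white Gaussian noise, and apply the Kalman filter to this signal. This mechanism is $(f,h_f(s))$-private for all $f$ and has error $J_0+V(s)$. It is therefore optimal among all mechanisms in cases (a) and (b) of Theorem 2.*

*Proof.* Privacy follows from the Gaussian shift formula and post-processing. Taking $Q_i=I/n$ gives
$$V(s)\ge\min_{R^\circ}\ n\|R^\circ\|^2+s^{-1}\|H^\circ E^\circ\|^2 .$$
Equality holds: take every $R^i$ equal to the minimizer $R^\circ$, and $N=s^{-1}H^\circ E^\circ(H^\circ E^\circ)^*$. Applying $H^\circ$ to the noisy sum has this same error, so the Kalman filter does at least as well. By Theorem 2(a) it does no better. ∎

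**The traffic example of [1].** Here $n=200$, $E^\circ=100$, $\varepsilon=\ln3$ and $\delta=0.05$. This gives $s\approx0.634$, $h'(s)\approx0.155$ and $s_c\approx0.971$. For one vehicle with measurement variance $\tau$, the Riccati equation gives the velocity error variance
$$P(\tau)=\tfrac12\Big(\sqrt{1+8\sqrt\tau}-1\Big).$$
So $J_0+V(s)=P(\tau)/n$, where $\tau=1+10^4/(ns)\approx79.87$.

We prove optimality at this value of $\delta$ using the second part of Lemma 5, with $Q_i=I/n$. We have $nV=P(\tau)-1\approx2.757$. Differentiating the minimum above with respect to $1/s$ gives $n\sum_i\lambda_i=(\tau-1)P'(\tau)\approx1.036$. Hence $\gamma_i^2\approx1.05$, and it suffices to check $(\star)$ with $\gamma^2=1.1$.

- On $[0,2]$, $h$ lies above its tangent at $s$. Indeed, $h$ is convex and then concave, and $h(2)>0.265$, while the tangent at $2$ is below $0.262$.
- On $[2,4]$, the right side of $(\star)$ is below $0.23<h(2)$.
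- On $[4,\infty)$, it is below $0.32$, while $h(4)>0.49$.

So **the least root mean squared error of any $(\ln 3,\,0.05)$-DP mechanism is $\sqrt{P(\tau)/200}\approx0.137$ m/s, or $0.49$ km/h.** Without privacy it is $0.25$ km/h. Input perturbation, calibrated as in [1], gives $1.09$ km/h. (The paper [1] prints $0.31$ km/h for that scheme. Its one-step predictor has error $0.31$ m/s, so the unit appears to be a misprint.)

### 6.4 A separation principle for private LQG control

Let $x_{t+1}=Ax_t+B_cu_t+w_t$, with long-run average cost $x^\top Q_cx+u^\top R_cu$, where $Q_c\succeq0$ and $R_c\succ0$. Assume that the control Riccati equation has a stabilizing solution $\Pi$. Put $\Omega=R_c+B_c^\top\Pi B_c$ and $K_c=\Omega^{-1}B_c^\top\Pi A$.

Allow every causal randomized output-feedback controller with $\mathbb E|x_T|^2=o(T)$. Call a controller private if, for every fixed $(x_0,w)$, the closed-loop map from $\xi$ to the control signal $u$ is private for our adjacency relation.

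**Corollary 8.** *In cases (a) and (b) of Theorem 2, the least cost of a private controller is $\operatorname{tr}(\Pi\Sigma_w)+J_0+V(s)$, where $J_0$ and $V$ are computed with $L=-\Omega^{1/2}K_c$.*

*Proof.* Write $x=x^0+x^u$, where $x^0$ is the state under zero control and $x_t^u$ is determined by past controls. Put
$$y^0=y-Cx^u,\qquad \hat z_t=\Omega^{1/2}(u_t+K_cx_t^u).$$
The map $u\mapsto\hat z$ is a causal bijection with causal inverse. So controllers correspond exactly to mechanisms $M:y^0\mapsto\hat z$, with the same privacy.

Completing the square shows that the cost is $\operatorname{tr}(\Pi\Sigma_w)$ plus the average of
$$\mathbb E|\Omega^{1/2}(u_t+K_cx_t)|^2=\mathbb E|\hat z_t-Lx^0_t|^2 .$$
This average is $J(M)$, so Theorem 2 applies. The optimal mechanism gives an allowed controller: $A-B_cK_c$ is stable, and $u_t+K_cx_t$ has bounded second moment by Lemma 3. ∎

### 6.5 Pure privacy gains nothing from protected data

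Suppose $M$ is $(\varepsilon,0)$-DP and $J(M)<\infty$. Apply (5) with $B$ a multiple of the identity. Since $h(S)>0$ for $S>0$, we get $HE_i=0$ almost surely for all $i$. In particular, if the ranges of the $E_i$ span $\mathbb R^p$, then no $(\varepsilon,0)$-DP mechanism has smaller steady-state error than publishing zero, however large $\varepsilon$ is.

## 7. Scope

The results concern Gaussian models, bounded-energy adjacency and steady-state error, as in [1]. When $(\star)$ fails, Theorem 1 still reduces the problem exactly to mixtures, but we do not determine the best mixture.

The steady-state limit is essential. Consider a single observation $y\sim\mathcal N(0,a^2)$. Releasing $\mathbf 1_{y>0}+\mathcal N(0,1/s)$ satisfies $\sqrt s$-Gaussian DP, and it removes a fraction of the variance of $y$ that does not depend on $a$. A linear Gaussian release with the same privacy removes at most the fraction $sa^2/(1+sa^2)$, which is smaller for small $a$. So nonlinear mechanisms can win over a finite horizon. Theorem 1 shows that this advantage disappears in steady state.
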